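\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Asu}[equation]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Regularity and stability of two-dimensional RCD(K,N) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the boundary and the topology of $\RCD(K,N)$ spaces of rectifiable dimension two are stable under Gromov--Hausdorff convergence when the dimension does not drop. This answers a question of Bru\`e and Deng. The main tool is an $\varepsilon$-regularity theorem for collapsed spaces close to the plane, whose analogue is false in every higher dimension. Its proof also shows that an $\RCD(0,N)$ space of any dimension that is asymptotic to $\R^2$ splits off $\R^2$.
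\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper proves a stability theorem for collapsed two-dimensional spaces with a lower Ricci curvature bound. The \emph{rectifiable dimension} of an $\RCD(K,N)$ space is the integer $n$ such that almost every point is \emph{regular}, meaning that all its tangent cones are $\R^n$ \cite{BS20}. Bru\`e and Deng proved that a space $X$ of rectifiable dimension two is a topological surface, possibly with boundary $\partial X$. They raised the question of whether the boundary and the topology are stable under Gromov--Hausdorff convergence \cite{BD26}. Both are.

\begin{Thm}\label{thm:main}
Let $(X_i,p_i)$ and $(X,p)$ be pointed $\RCD(K,N)$ spaces of rectifiable dimension two, with $(X_i,p_i)\to(X,p)$ in the Gromov--Hausdorff sense.
\begin{enumerate}
\item Every point of $\partial X$ is a limit of points of $\partial X_i$, and every subsequential limit of points of $\partial X_i$ lies in $\partial X$.
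\item If $X$ is compact, then $X_i$ is homeomorphic to $X$ for all large $i$.
\end{enumerate}
\end{Thm}

For $N=2$ these spaces are Alexandrov surfaces \cite{LS23}, and the result is a case of Perelman's stability theorem \cite{P91}. For $N>2$ they can have Hausdorff dimension greater than two \cite{PW22}. Moreover, the Bishop--Gromov inequality has exponent $N$, so it is far from sharp on a ball that looks like a disc. It therefore does not stop such a ball from hiding a hole or a cross-cap at a much smaller scale. Most of the paper is devoted to a substitute for this missing monotonicity.

\subsection{Main regularity estimates}

Fix a metric $d_{GH}$ that induces pointed Gromov--Hausdorff convergence, and measure the flatness of $X$ at the point $x$ and scale $r$ by
\[ \fl(x,r):=d_{GH}\big((r^{-1}X,x),(\R^2,0)\big). \]

\begin{Thm}\label{thm:reg}
For each $N\ge2$ and $\eta\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $(X,d,\mm)$ be an $\RCD(-\varepsilon,N)$ space of rectifiable dimension two, and suppose $\fl(p,1)\le\varepsilon$. Then:
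\begin{enumerate}
\item $\fl(x,r)\le\eta$ for all $x\in B_1(p)$ and $r\le1$.
\item For the same $x$ and $r$,
\[ 1-\eta\le\frac{\mm(B_r(x))}{r^2\,\mm(B_1(p))}\le1+\eta. \]
\item Some set between $B_{1/2}(p)$ and $B_1(p)$ is bi-H\"older homeomorphic to a disc, with exponent $1-\eta$.
\item All but countably many points of $B_1(p)$ are regular.
\end{enumerate}
\end{Thm}

In particular, a point of such a space is regular as soon as one of its tangent cones is $\R^2$.

For non-collapsed Ricci limit spaces of any dimension, the analogues of (1)--(3) are due to Cheeger--Colding \cite{CC97}. Collapsed spaces of rectifiable dimension one are classified in \cite{KL16}. In rectifiable dimension $n\ge3$ the analogues of (1) and (3) fail: Hupp--Naber--Wang for $n\geq 4$ \cite{HNW25} and Zhou for $n\geq3$ \cite{Z24} built Ricci limit spaces with no manifold points. To our knowledge, the case $n=2$ was open. Regarding (2), Ren has shown in all dimensions that the logarithm of the density of $\mm$ is locally square integrable \cite{R26}. In the situation above, the density is almost constant.

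\subsection{Re-scaling at every point}

We prove Theorem \ref{thm:reg}(1) with a final blow-up as in the re-scaling argument in the proof of the Margulis Lemma by Deng, Santos-Rodr\'iguez, Zamora and Zhao \cite[Theorem 8.1]{DSZZ23}, which goes back to Kapovitch--Wilking \cite{KW11}. If a space is close to $\R^k$, then at most points a splitting map has small Hessian at all scales. Zooming in at such a point until the space stops looking like $\R^k$, one finds a product $\R^k\times Y$, so the dimension has gone up. When the dimension cannot go up, there are no short essential loops. This is the base of their induction.

The good points in that argument come from a maximal function estimate, and a small hole could be located at a bad one. We show that for $k=2$ the product structure appears at every point. The next three results make no assumption on the rectifiable dimension.

\begin{Thm}\label{thm:rescaling}
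For each $N\ge2$ there is $\delta_0>0$ with the following property. Let $(X_i,x_i)$ be pointed $\RCD(-\kappa_i,N)$ spaces converging to $(\R^2,0)$, with $\kappa_i\to0$. Let $s_i\in(0,1]$ satisfy $\fl(x_i,r)\le\delta_0$ for all $r\in[s_i,1]$. Then every subsequential limit of $(s_i^{-1}X_i,x_i)$ is a product $\R^2\times Y$ with $Y$ compact.
\end{Thm}

\begin{Cor}\label{cor:splitting}
Let $X$ be an $\RCD(0,N)$ space, for instance a complete manifold of non-negative Ricci curvature. If $(r^{-1}X,x)\to(\R^2,0)$ as $r\to\infty$, then $X$ is isometric to $\R^2\times Y$ with $Y$ compact.
\end{Cor}

Both statements fail with $\R^3$ in place of $\R^2$, as the Taub--NUT metric shows. In \cite{DSZZ23}, Regular Lagrangian flows are used to compare the factors $Y$ over different points. We do not need that comparison. What replaces the maximal function is the following estimate, which improves itself from one scale to the next in the spirit of \cite[Section 5]{DSZZ23}. For a map $u=(u^1,u^2)$ write $G(u):=(\la\nabla u^a,\nabla u^b\ra)_{a,b}$, and define its \emph{defect} by
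\[ \df(u,x,r):=\inf_{T\in GL_2(\R)}\fint_{B_r(x)}|G(Tu)-I|\,d\mm . \]

\begin{Thm}\label{thm:defect}
For each $N\ge2$ there are $\delta_0,C>0$ with the following property. Let $\delta\le\delta_0$, $s\in(0,1]$ and $\kappa\ge0$. Let $X$ be an $\RCD(-\kappa,N)$ space with $\fl(x,r)\le\delta$ for all $r\in[s,1]$, and let $u:B_1(x)\to\R^2$ be harmonic with
\[ \varepsilon:=\kappa+\fint_{B_1(x)}|G(u)-I|\,d\mm\le\delta . \]
Then for all $r\in[s,1]$,
\[ \df(u,x,r)\le C\sqrt\varepsilon,\qquad \Big|\frac{\mm(B_r(x))}{r^2\,\mm(B_1(x))}-1\Big|\le\Psi, \]
where $\Psi=\Psi(\delta,N)\to0$ as $\delta\to0$.
\end{Thm}

The known transformation theorems \cite{CN15,CJN21,BNS22,HH24} bound the defect in terms of a quantity, such as $\delta$, that is assumed small on all intermediate scales. Here the bound depends only on the error $\varepsilon$ at the top scale, which may be far smaller than $\delta$. This is what allows flatness to be deduced instead of assumed.

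The proof is modelled on the flat cone of angle $2\pi(1-\tau)$. Its conformal harmonic coordinate $u$ satisfies $\Hess u=\tau\,\nabla u\otimes\nabla u/u$. We define a number $\tau_j$ at each scale and complete the square in Bochner's formula around this model, as in Colding's monotonicity formulas \cite{C12}. It follows that $\tau_j$ decreases as we zoom in, up to an error $\tau_jE_j$, where $E_j$ measures the failure of $u$ to be conformal. A three-annulus argument of the kind used in \cite{CT94} then bounds $\sum E_j$ by the total decrease of $\tau_j$, up to small end terms.

\subsection{Structure of the paper}

Section \ref{sec:pre} lists the results we quote. In Section \ref{sec:norm} we normalize the splitting map at each scale, and in Section \ref{sec:mono} we prove the monotonicity formula. Section \ref{sec:sum} sums its errors and proves Theorem \ref{thm:defect}. Section \ref{sec:res} contains the proofs of Theorem \ref{thm:rescaling}, Corollary \ref{cor:splitting} and Theorem \ref{thm:reg}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

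\section{Preamble}\label{sec:pre}

\subsection{Notation}

Throughout, $2\le N<\infty$ and measures have full support. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $N$. The symbol $\Psi$ denotes a function of $\delta$ and $N$ that tends to $0$ with $\delta$. Both $C$ and $\Psi$ may change from line to line. We put $\|\psi\|_{\Lip}:=\sup|\psi|+\Lip(\psi)$.

We identify $\R^2$ with $\C$. Inner products of vectors and tensors are extended complex \emph{bilinearly}, so that $|S|^2=\la S,\bar S\ra$.

\subsection{$\RCD(K,N)$ spaces; limits, heat flow, and covers}

We use the Bishop--Gromov and Poincar\'e inequalities freely. The next statement combines compactness, the splitting theorem \cite{G14}, and lower semicontinuity of the dimension \cite{K19}; see \cite[Section 2.3]{DSZZ23}.

\begin{Thm}\label{thm:limits}
(Gigli, Kitabeppu) Let $(X_i,x_i)$ be pointed $\RCD(-\kappa_i,N)$ spaces with $\kappa_i\to0$ and $\mm_i(B_1(x_i))=1$. A subsequence converges in the measured Gromov--Hausdorff sense to an $\RCD(0,N)$ space $Z$. If $Z=\R^2$, its measure is a multiple of Lebesgue measure. If $Z=\R^2\times Y$ and the $X_i$ have rectifiable dimension two, then $Y$ is a point.
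\end{Thm}

On an $\RCD(-1,N)$ space, the heat flow $\mathsf H_a$ and its kernel satisfy, for $0<a\le1$,
\begin{equation}\label{eq:heat}
\Lip(\mathsf H_ag)\le Ca^{-1/2}\|g\|_\infty,\qquad p_a(y,z)\le C/\mm(B_{\sqrt a}(z));
\end{equation}
see \cite{AGS14,JLZ16}. Volume comparison also holds in covers of balls, away from the region where they are incomplete; see \cite[Appendix A]{CMS26} and compare \cite{MW19}.

\begin{Lem}\label{lem:cover}
Let $X$ be an $\RCD(K,N)$ space. Let $\tilde U$ be the universal cover of $B_R(y)\subset X$, with the lifted length metric and measure $\tilde\mm$, and let $\tilde y$ be a lift of $y$. Then for $0<r\le R/20$,
\[ \tilde\mm(B_{R/20}(\tilde y))\le C(K,N,R,r)\,\tilde\mm(B_r(\tilde y)). \]
\end{Lem}

\subsection{Harmonic functions and $\delta$-splittings}

The following facts are from \cite{J14} and \cite[Theorem 4.4]{AH18}.

\begin{Thm}\label{thm:harmonic}
(Jiang, Ambrosio--Honda) If $f$ is harmonic on a ball $B_r(x)$ of an $\RCD(-r^{-2},N)$ space, then $|\nabla f|^2\le C\fint_{B_r(x)}|\nabla f|^2$ on $B_{r/2}(x)$. Along a measured convergent sequence of $\RCD(K,N)$ spaces, harmonic functions on $B_r(x_i)$ that vanish at $x_i$ and have bounded energy subconverge to a harmonic function. The convergence is uniform and strong in $H^{1,2}$ on each smaller ball.
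\end{Thm}

For the next lemma see \cite[Section 3.1]{BPS23} or \cite[Section 2.5]{DSZZ23}.

\begin{Lem}\label{lem:splitting}
Let $(X_i,x_i)$ be pointed $\RCD(-\kappa_i,N)$ spaces with $\kappa_i\to0$.
\begin{enumerate}
\item If $(X_i,x_i)\to(\R^2,0)$, there are harmonic maps $u_i:B_1(x_i)\to\R^2$ with $\fint_{B_1(x_i)}|G(u_i)-I|\to0$.
\item If for each $R\ge1$ there are harmonic maps $u_i:B_R(x_i)\to\R^2$ with $\df(u_i,x_i,R)\to0$, then every subsequential limit of $(X_i,x_i)$ is a product $\R^2\times Y$.
\end{enumerate}
\end{Lem}

Let $f,g$ be harmonic on an open subset of an $\RCD(-\kappa,N)$ space. By \cite{G18}, localized with the cut-off functions of \cite{MN19}, the function $\la\nabla f,\nabla g\ra$ is locally bounded and locally in $H^{1,2}$, with
\begin{equation}\label{eq:leibniz}
\nabla\la\nabla f,\nabla g\ra=\Hess f(\nabla g,\cdot)+\Hess g(\nabla f,\cdot).
\end{equation}
Its distributional Laplacian $\bD\la\nabla f,\nabla g\ra$ is a Radon measure. The improved Bochner inequality says that the measure-valued symmetric bilinear form
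\begin{equation}\label{eq:bochner}
\mathbf R(f,g):=\tfrac12\bD\la\nabla f,\nabla g\ra+\big(\kappa\la\nabla f,\nabla g\ra-\la\Hess f,\Hess g\ra\big)\mm
\end{equation}
is non-negative definite. For a complex harmonic function $u$ this gives $|\mathbf R(u,u)|\le\mathbf R(u,\bar u)$.

\subsection{Surfaces}

We quote \cite{BD26}, \cite[Appendix 1]{CC97} and \cite[Theorem 13.1]{H76}, in this order.

\begin{Thm}\label{thm:bd}
(Bru\`e--Deng) An $\RCD(K,N)$ space of rectifiable dimension two is a topological surface, possibly with boundary.
\end{Thm}

\begin{Thm}\label{thm:reifenberg}
(Cheeger--Colding) For each $\alpha<1$ there is $\eta>0$ with the following property. If $X$ is a proper geodesic space with $\fl(x,r)\le\eta$ for all $x\in B_1(p)$ and $r\le1$, then some set between $B_{1/2}(p)$ and $B_1(p)$ is bi-H\"older homeomorphic to a disc, with exponent $\alpha$.
\end{Thm}

\begin{Thm}\label{thm:nielsen}
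(Nielsen) Let $\Sigma,\Sigma'$ be compact connected surfaces with non-empty boundary and $\pi_1(\Sigma)\ne1$. A $\pi_1$-injective map $(\Sigma,\partial\Sigma)\to(\Sigma',\partial\Sigma')$ is homotopic, through maps of pairs, either to a covering map or to a map with image in $\partial\Sigma'$.
\end{Thm}

Theorems \ref{thm:bd} and \ref{thm:nielsen} and Lemma \ref{lem:cover} are used only in Section \ref{sec:main}.

\section{Normalized splitting maps}\label{sec:norm}

In Sections \ref{sec:norm}--\ref{sec:sum} we work under the following assumption, with $\delta$ small in terms of $N$.

\begin{Asu}\label{asu}
The data $X,x,u,\kappa,s,\varepsilon,\delta$ are as in Theorem \ref{thm:defect}, and $u(x)=0$.
\end{Asu}

We begin with a form of the usual transformation theorem (cf.\ \cite{CJN21,BNS22,HH24}) and include its short proof.

\begin{Lem}\label{lem:transformation}
For all $r\in[s,1]$ we have $\df(u,x,r)\le\Psi$.
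\end{Lem}

\begin{proof}
Let $w$ be harmonic on the Euclidean unit disc, with $\fint|G(w)-I|\le\eta$ and $\eta$ small. Bochner's formula and a cut-off give $\int_{B_{3/4}}|\Hess w|^2\le C\eta$. Since $\Hess w$ is harmonic, $|\Delta G(w)|\le C|\Hess w|^2\le C\eta$ on $B_{1/2}$. Hence $\|G(w)-I\|_{C^1(B_{1/4})}\le C\eta$. Taking $T=G(w)(0)^{-1/2}$, we get $\df(w,0,c)\le\eta/2$ for an absolute constant $c\in(0,1/4)$.

Fix such an $\eta$. By Theorems \ref{thm:limits} and \ref{thm:harmonic}, if $\delta$ is small in terms of $\eta$ and $N$, then for $r\in[s,1]$,
\[ \df(u,x,r)<\eta\quad\Longrightarrow\quad\df(u,x,cr)<\eta. \]
Starting at $r=1$, we obtain $\df(u,x,c^k)<\eta$ whenever $c^k\ge s$. By volume doubling, $\df(u,x,r)\le C\eta$ for all $r\in[s,1]$.
\end{proof}

Set $r_j:=e^{-j-10}$, and let $J\ge0$ be the least integer with $r_J\le s$. For $0\le j\le J+1$, let $X_j$ be the space $X$ with metric $d/r_j$ and measure $\mm_j:=\mm/\mm(B_{r_j}(x))$. It is an $\RCD(-\kappa_j,N)$ space, where $\kappa_j:=\kappa r_j^2$. With $\rho_j:=\log(d(x,\cdot)/r_j)$, define the annuli
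\[ A_j:=\{|\rho_j|<1\},\qquad \hat A_j:=\{|\rho_j|<6\}. \]
By Lemma \ref{lem:transformation}, the average of $G(u)$ over $A_j$ is positive definite. So there is a map $u_j=T_ju$, with $\det T_j>0$, such that $\fint_{A_j}G(u_j)=I$ in the metric of $X_j$. We regard $u_j$ as a complex function and put, again in the metric of $X_j$,
\[ v_j:=\la\nabla u_j,\nabla\bar u_j\ra,\qquad q_j:=\la\nabla u_j,\nabla u_j\ra,\qquad E_j:=\int_{\hat A_j}|q_j|\,d\mm_j . \]
Thus $v_j$ is the trace of $G(u_j)$, while $q_j$ encodes its trace-free part. In particular $\int_{A_j}q_j=0$.

\begin{Lem}\label{lem:blowup}
Consider a sequence of data as in Assumption \ref{asu} with $\delta\to0$, together with indices $0\le j\le J+1$. After passing to a subsequence, $(X_j,x)$ converges to $(\C,0)$ with the measure $\pi^{-1}\mathcal L^2$. On the ball $B_R(x)\subset X_j$ with $R=e^9$, we have $|\nabla u_j|\le C$, $G(u_j)\to I$ in $L^1$, and $u_j\to z$ uniformly. If $j\to\infty$, this holds for every fixed $R$.
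\end{Lem}

\begin{proof}
Since $s/r_j\le e^{11}$, the spaces converge to the plane. Apply Lemma \ref{lem:transformation} at the radius $\max\{s,2Rr_j\}$, and then Theorem \ref{thm:harmonic}. Suitable linear transforms of $u$ converge on $B_R(x)$ to a harmonic map with $G=I$, which is a linear isometry. Their Gram matrices have averages over $A_j$ tending to $I$, so they differ from $u_j$ by asymptotically orthogonal matrices. We use the limit of $u_j$ as the coordinate $z$.
\end{proof}

In particular, $E_j\le\Psi$, and $|u_j|$ differs from the distance to $x$ by at most $\Psi$ on $B_{e^9}(x)\subset X_j$. For $j\le J$ we can write
\begin{equation}\label{eq:change}
u_{j+1}=a_j(u_j+\omega_j\bar u_j),\qquad a_j,\omega_j\in\C,\quad|\omega_j|<1 .
\end{equation}
Then $e^2q_{j+1}=a_j^2(q_j+2\omega_jv_j+\omega_j^2\bar q_j)$. We integrate this over $A_{j+1}\subset\hat A_j$, where $q_{j+1}$ has mean zero. Together with Lemma \ref{lem:blowup}, this gives
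\begin{equation}\label{eq:omega}
|\omega_j|\le CE_j,\qquad\big||a_j|-e\big|\le\Psi .
\end{equation}

\section{The monotonicity formula}\label{sec:mono}

In this section we work in $X_j$, and drop the index from $u,v,q,\kappa,\mm$ and $E$. Define the measure
\[ \nu:=\bD v+2\kappa v\,\mm . \]
By \eqref{eq:bochner},
\begin{equation}\label{eq:nu}
\nu\ge2|\Hess u|^2\mm,\qquad|\bD q+2\kappa q\,\mm|\le\nu .
\end{equation}
Let $t:=\log|u|$. On $\hat A_j$ we have $|t-\rho_j|\le\Psi$ and
\begin{equation}\label{eq:t}
\nabla t=\re\frac{\nabla u}{u},\qquad\Delta t=-\re\frac q{u^2},\qquad 2|\nabla t|^2=\frac v{|u|^2}+\re\frac q{u^2}.
\end{equation}
For a real number $\tau$, define on $\hat A_j$ a tensor and a non-negative measure by
\[ S_\tau:=\Hess u-\tau\,\frac{\nabla u\otimes\nabla u}{u},\qquad\mu_\tau:=|S_\tau|^2\mm+\mathbf R(u,\bar u). \]

\begin{Lem}\label{lem:identities}
As measures on $\hat A_j$,
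\begin{gather}
\tfrac12\nu=\mu_\tau+\Big(2\tau\la\nabla v,\nabla t\ra-\tau\re\frac{\la\nabla\bar q,\nabla u\ra}{\bar u}-\tau^2\frac{v^2}{|u|^2}\Big)\mm,\label{eq:v}\\
\Big|\tfrac12\bD q-\Big(\tau\frac{\la\nabla q,\nabla u\ra}{u}-\tau^2\frac{q^2}{u^2}-\kappa q\Big)\mm\Big|\le\mu_\tau.\label{eq:q}
\end{gather}
\end{Lem}

\begin{proof}
Expanding the squares gives
\begin{align*}
|\Hess u|^2&=|S_\tau|^2+2\tau\re\frac{\Hess u(\nabla\bar u,\nabla\bar u)}{\bar u}-\tau^2\frac{v^2}{|u|^2},\\
\la\Hess u,\Hess u\ra&=\la S_\tau,S_\tau\ra+2\tau\frac{\Hess u(\nabla u,\nabla u)}{u}-\tau^2\frac{q^2}{u^2}.
\end{align*}
By \eqref{eq:leibniz},
\begin{align*}
\Hess u(\nabla\bar u,\nabla\bar u)&=\la\nabla v,\nabla\bar u\ra-\tfrac12\la\nabla\bar q,\nabla u\ra,\\
\Hess u(\nabla u,\nabla u)&=\tfrac12\la\nabla q,\nabla u\ra .
\end{align*}
Insert these in \eqref{eq:bochner} for the pairs $(u,\bar u)$ and $(u,u)$. For \eqref{eq:q}, use also $|\la S_\tau,S_\tau\ra|\le|S_\tau|^2$ and $|\mathbf R(u,u)|\le\mathbf R(u,\bar u)$.
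\end{proof}

Fix a smooth function $\phi\ge0$ of integral one that is positive exactly on $(-3,3)$, and let $\Phi(y):=\int_y^\infty\phi$. For $\sigma\in[-2,0]$, set $\phi_\sigma:=\phi(t-\sigma)$ and $\Phi_\sigma:=\Phi(t-\sigma)$ on $B_{e^7}(x)$, and extend them by zero. They are smooth functions of $u$ supported in $B_{e^4}(x)$, so their gradients and Laplacians are bounded by $C$. Moreover, $\phi_\sigma$ is supported in $\hat A_j$. Define
\[ M(\sigma):=\int\Phi_\sigma\,d\nu,\qquad P(\sigma):=\int\phi_\sigma\,v|\nabla t|^2\,d\mm,\qquad F(\sigma):=\int\phi_\sigma|\nabla t|^2\,d\mm . \]
By Lemma \ref{lem:blowup}, $|P-4|+|F-2|\le\Psi$. Our main quantity is
\[ \tau(\sigma):=\frac{M(\sigma)}{2P(\sigma)},\qquad\tau_j:=\tau(0). \]
As $M$ is non-negative and non-decreasing, $0\le\tau(\sigma)\le2\tau_j$. For every constant $c$ we have $M(0)=\int(v-c)\Delta\Phi_0\,d\mm+O(\kappa)$. Also, $\Phi_0$ is bounded below by a positive constant on $B_{e^2}(x)$. Hence
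\begin{equation}\label{eq:tau}
\tau_j\le\Psi,\qquad\tau_0\le C\varepsilon,\qquad\int_{B_{e^2}(x)}|\Hess u_j|^2\,d\mm_j\le C\tau_j .
\end{equation}
Finally, let $\theta_j$ be the integral $F(0)$ computed with the original metric and measure. In terms of those,
\begin{equation}\label{eq:theta}
\Big|\frac{r_j^2\,\theta_j}{\mm(B_{r_j}(x))}-2\Big|\le\Psi .
\end{equation}

\begin{Pro}\label{pro:mono}
For each $0\le j\le J$ there is $D_j\ge0$ such that:
\begin{enumerate}
\item $\tau_{j+1}+D_j\le\tau_j\big(1+C(E_j+\kappa_j)\big)$.
\item $|\theta_{j+1}/\theta_j-1|\le CE_j$.
\item $\mu_\tau(A_j)\le CD_j$ for some $\tau\in[0,2\tau_j]$.
\item For each Lipschitz function $\psi$ on $X_j$ supported in $A_j$,
\begin{align*}
\Big|\int\la\nabla\psi,\nabla q_j\ra\,d\mm_j\Big|&\le(CD_j+\Psi E_j)\|\psi\|_{\Lip},\\
\Big|\int\la\nabla\psi,\nabla v_j\ra\,d\mm_j\Big|&\le\Psi\|\psi\|_{\Lip}.
\end{align*}
\end{enumerate}
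\end{Pro}

\begin{proof}
\textbf{Step 1:} We differentiate in $\sigma$.

We have $M'=\int\phi_\sigma\,d\nu$. Integration by parts and \eqref{eq:t} give
\begin{align*}
M&=\int\phi_\sigma\la\nabla v,\nabla t\ra\,d\mm+O(\kappa),\\
P'&=-\int v\la\nabla\phi_\sigma,\nabla t\ra\,d\mm=\int\phi_\sigma\big(\la\nabla v,\nabla t\ra+v\Delta t\big)\,d\mm=M+O(E+\kappa),\\
F'&=\int\phi_\sigma\Delta t\,d\mm=O(E).
\end{align*}
By \eqref{eq:t} again, $\int\phi_\sigma v^2|u|^{-2}\,d\mm=2P+O(E)$. Since $\nabla u$ is divergence free,
\[ \int\frac{\phi_\sigma}{\bar u}\la\nabla\bar q,\nabla u\ra\,d\mm=-\int\bar q\,\Big\la\nabla\frac{\phi_\sigma}{\bar u},\nabla u\Big\ra\,d\mm=O(E). \]
Fix $\sigma$ and integrate $\phi_\sigma$ against \eqref{eq:v}, with the constant $\tau=\tau(\sigma)$. Writing $D(\sigma):=\int\phi_\sigma\,d\mu_{\tau(\sigma)}\geq 0$, we get
\[ \tfrac12M'=D+2\tau M-2\tau^2P+O(\tau(E+\kappa))=D+2\tau^2P+O(\tau(E+\kappa)). \]
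On the other hand, differentiating $M=2\tau P$ gives
\[ \tfrac12M'=\tau'P+\tau P'=\tau'P+2\tau^2P+O(\tau(E+\kappa)). \]
The terms $2\tau^2P$ cancel, and we are left with
\begin{equation}\label{eq:ode}
\tau'=D/P+O(\tau_j(E+\kappa)).
\end{equation}
Let $\sigma_j:=-\log|a_j|$, so that $|\sigma_j+1|\le\Psi$, and put $D_j:=\int_{\sigma_j}^0(D/P)\,d\sigma$.

\medskip\noindent\textbf{Step 2:} We change the normalization.

The ratio $M/2P$ is unchanged when the metric or the measure is multiplied by a constant. Multiplying $u$ by a complex constant only shifts $\sigma$. So by \eqref{eq:change}, $\tau_{j+1}=\tilde M(\sigma_j)/2\tilde P(\sigma_j)$, where a tilde marks quantities computed in $X_j$ from $\tilde u:=u+\omega_j\bar u$.

We have $\tilde v=(1+|\omega_j|^2)v+2\re(\bar\omega_jq)$. Thus $|\tilde v-v|\le3|\omega_j|v$, and $|\tilde\nu-\nu|\le3|\omega_j|\nu$ by \eqref{eq:nu}. Furthermore $|\tilde t-t|\le2|\omega_j|$ where $u\neq0$, and $|\nabla\tilde t-\nabla t|\le C|\omega_j|$ on $\hat A_j$. Both $\Phi_{\sigma_j}$ and $\tilde\Phi_{\sigma_j}$ are supported in $\{t\le5/2\}$, where $\Phi_0\ge\Phi(5/2)>0$. So at $\sigma=\sigma_j$,
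\[ |\tilde M-M|\le C|\omega_j|\,M(0),\qquad|\tilde P-P|+|\tilde F-F|\le C|\omega_j| . \]
By \eqref{eq:omega}, $\tau_{j+1}=\tau(\sigma_j)+O(\tau_jE)$. Integrating \eqref{eq:ode} over $[\sigma_j,0]$ proves (1). Likewise $\theta_{j+1}/\theta_j=\tilde F(\sigma_j)/F(0)=1+O(E)$, which is (2).

\medskip\noindent\textbf{Step 3:} We prove (3) and (4).

Choose $\sigma\in[\sigma_j,0]$ with $D(\sigma)\le CD_j$. On $A_j$ we have $|t-\sigma|\le5/2$, so $\phi_\sigma$ is bounded below there by a positive constant. This gives (3) with $\tau=\tau(\sigma)$.

Integrate $\psi$ against \eqref{eq:q} with this $\tau$, and use
\[ \int\frac\psi u\la\nabla q,\nabla u\ra\,d\mm=-\int q\,\Big\la\nabla\frac\psi u,\nabla u\Big\ra\,d\mm=O(E\|\psi\|_{\Lip}). \]
Since $\tau+\kappa\le\Psi$, the first estimate in (4) follows. The second holds because $|\bD v|(A_j)\le C(\tau_j+\kappa)$.
\end{proof}

\section{Self-improving estimates}\label{sec:sum}

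To use Proposition \ref{pro:mono} we need a bound for $\sum E_j$ that does not depend on the number of scales.

\begin{Lem}\label{lem:three}
There is $L=L(N)\in\mathbb N$ such that, if $\delta$ is small enough, then for $L\le j\le J-L$,
\[ E_j\le\frac1{10}\sum_{|k|\le L}e^{-|k|/2}E_{j+k}+L\sum_{|k|\le L}D_{j+k}. \]
\end{Lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $L\to\infty$ and $\delta\to0$. All limits below are taken along a subsequence of it. We have $j\to\infty$, $E_j>0$, and for each fixed $k$, eventually
\begin{equation}\label{eq:growth}
E_{j+k}\le10e^{|k|/2}E_j,\qquad D_{j+k}\le E_j/L .
\end{equation}
We work in $X_j$, which converges to $\C$ as in Lemma \ref{lem:blowup}, and study $Q:=q_j/E_j$. For $\zeta\in C_c^\infty(\C\setminus\{0\})$, the function $\zeta(u_j)$ is defined on a large fixed ball and extended by zero. It satisfies
\begin{equation}\label{eq:chain}
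\Delta(\zeta(u_j))=2\zeta_{z\bar z}(u_j)\,v_j+\zeta_{zz}(u_j)\,q_j+\zeta_{\bar z\bar z}(u_j)\,\bar q_j .
\end{equation}

\medskip\noindent\textbf{Step 1:} $Q$ grows slowly and is almost harmonic.

Fix $k\in\mathbb Z$. Composing the relations \eqref{eq:change} or their inverses, we can write $u_j=\alpha(u_{j+k}+\lambda\bar u_{j+k})$. By \eqref{eq:omega} and \eqref{eq:growth}, $e^k|\alpha|\to1$ and
\[ |\lambda|\le\sum_{|l|\le|k|}|\omega_{j+l}|\le Ce^{|k|/2}E_j . \]
Moreover,
\[ q_j=e^{2k}\alpha^2\big(q_{j+k}+2\lambda v_{j+k}+\lambda^2\bar q_{j+k}\big). \]
It follows that, with $C$ independent of $k$,
\begin{equation}\label{eq:Qgrowth}
\limsup\fint_{A_{j+k}}|Q|\,d\mm_j\le Ce^{|k|/2}.
\end{equation}
Now apply Proposition \ref{pro:mono}(4) at the index $j+k$ to the three terms in the formula for $q_j$. By \eqref{eq:growth}, each contributes $o(E_j)\|\psi\|_{\Lip}$. Using a partition of unity subordinate to the annuli $A_{j+k}$, we conclude that
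\begin{equation}\label{eq:Qharm}
\Big|\int\la\nabla\psi,\nabla Q\ra\,d\mm_j\Big|\le o(1)\|\psi\|_{\Lip},
\end{equation}
uniformly over $\psi$ supported in any fixed annulus $\{|\rho_j|\le k_0\}$.

\medskip\noindent\textbf{Step 2:} $Q$ converges strongly in $L^1$ on annuli.

Let $\chi=\zeta(u_j)$ be a cut-off function and $f:=\chi Q$. In this step $C$ may depend on $\zeta$. Take $g\in L^2$ with $|g|\le1$, and let $h:=\mathsf H_ag$ with $a\le1$. Then
\[ -\frac d{da}\int g\,\mathsf H_af=\int\la\nabla f,\nabla h\ra=\int\la\nabla Q,\nabla(\chi h)\ra+\int Q\big(2\la\nabla\chi,\nabla h\ra+h\Delta\chi\big). \]
By \eqref{eq:heat} and \eqref{eq:chain}--\eqref{eq:Qharm}, the right side is at most $Ca^{-1/2}$ in absolute value. Hence
\[ \|f-\mathsf H_af\|_{L^1}\le C\sqrt a . \]
For fixed $a$, the functions $\mathsf H_af$ are uniformly bounded and uniformly Lipschitz by \eqref{eq:heat}, so they subconverge locally uniformly. Their limits form a Cauchy family in $L^1$ as $a\to0$.

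By a diagonal argument over $a$ and $\zeta$, we obtain $Q_\infty\in L^1_{loc}(\C\setminus\{0\})$ with the following two properties.
\begin{itemize}
\item The integrals of $Q$ and $|Q|$ over each fixed annulus converge to those of $Q_\infty$ and $|Q_\infty|$.
\item If $\zeta\in C_c^\infty(\C\setminus\{0\})$ and the functions $g$ are uniformly bounded, supported in a fixed annulus, and satisfy $\|g-\zeta(u_j)\|_{L^1}\to0$, then $\int Qg\to\int Q_\infty\zeta$.
\end{itemize}
Indeed, both hold with $\mathsf H_af$ in place of $Q$, and this replacement changes the integrals by $O(\sqrt a)$. In particular,
\begin{equation}\label{eq:normal}
\int_{|\log|z||<6}|Q_\infty|=1,\qquad\int_{|\log|z||<1}Q_\infty=0 .
\end{equation}

\medskip\noindent\textbf{Step 3:} $Q_\infty$ vanishes.

By \eqref{eq:chain} and Lemma \ref{lem:blowup}, $\Delta(\zeta(u_j))-(\Delta\zeta)(u_j)$ is bounded and tends to zero in $L^1$. So \eqref{eq:Qharm} shows that $Q_\infty$ is harmonic on $\C\setminus\{0\}$. For $n\neq0$, its $n$-th Fourier coefficient on circles is a combination of $|z|^{n}$ and $|z|^{-n}$, which must vanish by \eqref{eq:Qgrowth}. Hence
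\[ Q_\infty=c_0+c_1\log|z|,\qquad c_0,c_1\in\C . \]
To remove the logarithm we use once more that $\nabla u_j$ is divergence free. For real $\zeta$,
\[ 0=\int\la\nabla(\zeta_z(u_j)),\nabla u_j\ra\,d\mm_j=\int\big(\zeta_{zz}(u_j)\,q_j+\zeta_{z\bar z}(u_j)\,v_j\big)\,d\mm_j . \]
The second summand is real, so $\im\int\zeta_{zz}(u_j)Q\,d\mm_j=0$. In the limit, this says that
\[ \partial_z^2Q_\infty=-\frac{c_1}{2z^2} \]
is real for all $z\ne0$. Thus $c_1=0$ and $Q_\infty$ is constant, which contradicts \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}:]
Let $\mathcal E:=\sum_{j=0}^JE_j$ and $\mathcal D:=\sum_{j=0}^JD_j$. We sum Lemma \ref{lem:three} over $j$. At most $2L$ indices are not covered by it, and $E_j\le\Psi$ for each of them. Since $\sum_{k\in\mathbb Z}e^{-|k|/2}<5$, we get
\[ \mathcal E\le\Psi+\tfrac12\mathcal E+C\mathcal D . \]
Next we sum Proposition \ref{pro:mono}(1). As $0\le\tau_j\le\Psi$ and $\sum\kappa_j\le\delta$, this gives $\mathcal D\le\Psi(1+\mathcal E)$. For small $\delta$ the two inequalities imply
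\begin{equation}\label{eq:sum}
\mathcal E+\mathcal D\le\Psi .
\end{equation}
Returning to Proposition \ref{pro:mono}(1) and using \eqref{eq:tau}, we find
\[ \tau_j\le\tau_0\prod_{l<j}\big(1+C(E_l+\kappa_l)\big)\le2\tau_0\le C\varepsilon\qquad\text{for }0\le j\le J . \]
Recall that $G(u_j)$ has average $I$ on $A_j$. By \eqref{eq:tau}, \eqref{eq:leibniz} and the Poincar\'e inequality, $\fint_{B_e(x)}|G(u_j)-I|\le C\sqrt\varepsilon$ in $X_j$. This proves the defect estimate for $r\in[r_j,er_j]$. These intervals cover $[s,e^{-9}]$, and for $r\ge e^{-9}$ the estimate follows from doubling.

By Proposition \ref{pro:mono}(2) and \eqref{eq:sum}, $|\theta_j/\theta_0-1|\le\Psi$ for all $j$. By Lemma \ref{lem:blowup}, the ratio $\mm(B_r(x))/r^2$ varies by a factor of at most $1+\Psi$ as $r$ ranges over $[r_j,e^{10}r_j]$. With \eqref{eq:theta}, this gives the volume estimate.
\end{proof}

\section{Re-scaling Theorem}\label{sec:res}

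Let $\delta_0$ be given by Theorem \ref{thm:defect}. We decrease it so that a geodesic space $Y$ with $d_{GH}((\R^2\times Y,(0,y)),(\R^2,0))\le\delta_0$ has diameter at most one. This is possible, since otherwise $\R^2\times[0,1/2]$ would embed isometrically in $\R^2$.

\begin{proof}[Proof of Theorem \ref{thm:rescaling}:]
We may assume $s_i\to0$, as the limit is $\R^2$ otherwise. Let $u_i$ be the maps from Lemma \ref{lem:splitting}(1). For large $i$, Theorem \ref{thm:defect} applies to them with $\delta=\delta_0$ and with errors $\varepsilon_i\to0$. So for each $R\ge1$,
\[ \df(u_i,x_i,Rs_i)\le C\sqrt{\varepsilon_i}\to0 . \]
By Lemma \ref{lem:splitting}(2), every limit of $(s_i^{-1}X_i,x_i)$ is a product $\R^2\times Y$. It lies within $\delta_0$ of $\R^2$, so $Y$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:splitting}:]
Choose $r_*$ with $\fl(x,r)\le\delta_0$ for all $r\ge r_*$. Apply Theorem \ref{thm:rescaling} to $X_i:=i^{-1}X$ and $s_i:=r_*/i$. The sequence $s_i^{-1}X_i$ is constant, equal to $r_*^{-1}X$.
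\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}:]
(1) We may assume $\eta\le\delta_0$. If the claim fails, there are spaces $X_i$ as in the statement, with $\varepsilon_i\to0$, and points $x_i\in B_1(p_i)$ at which $\fl(x_i,\cdot)$ exceeds $\eta$ somewhere in $(0,1]$. Note that $(X_i,x_i)\to(\R^2,0)$. Since $\fl(x_i,\cdot)$ is continuous, there is a largest $s_i\le1$ with $\fl(x_i,s_i)=\eta$.

By Theorem \ref{thm:rescaling}, a subsequence of $(s_i^{-1}X_i,x_i)$ converges to a product $\R^2\times Y$. This product is at distance $\eta$ from $\R^2$, but $Y$ is a point by Theorem \ref{thm:limits}. This is a contradiction.

(2) Let $\delta>0$. By (1) and Lemma \ref{lem:splitting}(1), if $\varepsilon$ is small, then at each $x\in B_1(p)$ there is a map $u$ for which Assumption \ref{asu} holds with every $s>0$. Moreover $\mm(B_1(x))/\mm(B_1(p))\to1$ uniformly as $\varepsilon\to0$, by Theorem \ref{thm:limits}. So (2) follows from the volume estimate in Theorem \ref{thm:defect}.

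(3) This follows from (1) and Theorem \ref{thm:reifenberg}.

(4) Put $\ell(y):=\limsup_{r\to0}\fl(y,r)$, so that $y$ is regular exactly when $\ell(y)=0$. We show that $\ell(y_n)\to0$ whenever $y_n\to x\in B_1(p)$ and $y_n\ne x$. Then each set $\{\ell\ge1/k\}\cap B_1(p)$ is discrete, hence countable.

As in (2), the objects $u_j$ and $D_j$ at $x$ are defined for all $j$, and $D_j\to0$ by \eqref{eq:sum}. Choose $j=j(n)$ with $|\rho_j(y_n)|\le1/2$, and work in $X_j$, where $B_{1/5}(y_n)\subset A_j$. By Proposition \ref{pro:mono}(3) and the Bishop--Gromov inequality,
\[ \fint_{B_\lambda(y_n)}|\Hess u_j|^2\le C\tau_j^2+C\lambda^{-N}D_j\qquad\text{for }\lambda\le1/5 . \]
Pick $\lambda_n\to0$ with $\lambda_n^{-N}D_j\to0$. For large $n$ and $\lambda\in[\lambda_n,1/10]$, the Poincar\'e inequality bounds the mean oscillation of $G(u_j)$ on $B_\lambda(y_n)$ by $\lambda\Psi$. Summing over dyadic radii and using Lemma \ref{lem:blowup} at radius $1/10$, we see that the averages of $G(u_j)$ on these balls are within $\Psi$ of $I$. Hence $\df(u_j,y_n,R\lambda_n)\to0$ in $X_j$ for each $R\ge1$.

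By Lemma \ref{lem:splitting}(2) and Theorem \ref{thm:limits}, $\fl(y_n,\lambda_nr_j)\to0$ in $X$. Applying (1) at this scale gives $\ell(y_n)\to0$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

Let $(X_i,p_i)\to(X,p)$ be as in Theorem \ref{thm:main}. All these spaces are surfaces by Theorem \ref{thm:bd}. Their diameters are bounded below, so all open balls of small enough radius are connected non-compact surfaces. Such a ball has free fundamental group and trivial $\pi_2$.

We first rule out short essential loops. The counting argument is that of Anderson \cite{A90}, with Theorem \ref{thm:reg} in place of a lower volume bound. For related statements about the global fundamental group when the dimension does not drop, see \cite{SZ23} and \cite[Section 3]{DSZZ23}.

\begin{Pro}\label{pro:ulc}
Let $x_i\in X_i$ converge to $x\in X$. For each $R>0$ there is $r>0$ such that, for large $i$, every loop in $B_r(x_i)$ is contractible in $B_{2R}(x_i)$.
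\end{Pro}

\begin{proof}
We may assume $R$ is small. Choose a regular point $y\in B_{R/100}(x)$ and points $y_i\to y$, and set $U_i:=B_R(y_i)\subset B_{2R}(x_i)$. Let $\varepsilon$ be given by Theorem \ref{thm:reg} with $\eta=1/2$. Fix $a\le R/100$ with $\fl(y,a)<\varepsilon$ and $|K|a^2\le\varepsilon$. For large $i$ we have $\fl(y_i,a)<\varepsilon$, so $B_{a/2}(y_i)$ lies in a disc contained in $U_i$. Therefore distinct lifts of $y_i$ to the universal cover $\tilde U_i$ are at distance at least $a$.

Suppose a loop at $x_i$ of length $l$ is essential in $U_i$. Joining it to $y_i$ by a geodesic, we obtain a deck transformation $\gamma\ne1$ and a lift $\tilde y$ of $y_i$ with
\[ d(\tilde y,\gamma^k\tilde y)\le R/50+kl\qquad\text{for all }k\ge0 . \]
As $\pi_1(U_i)$ is free, $\gamma$ has infinite order. So the balls $B_{a/2}(\gamma^k\tilde y)$ with $0\le k\le R/(100l)$ are disjoint, have equal measure, and lie in $B_{R/20}(\tilde y)$. By Lemma \ref{lem:cover}, $l\ge c$ for some $c=c(K,N,R,a)>0$.

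Every loop in $B_r(x_i)$ is homotopic in $B_{2r}(x_i)$ to a product of loops at $x_i$ of length at most $3r$. Thus any $r<\min\{c/3,R/4\}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}:]
\textbf{Step 1:} There are controlled homotopy equivalences.

We follow Petersen \cite{P90}. Fix a large $R$. By Proposition \ref{pro:ulc} and compactness, for each $a>0$ there is $b>0$ such that, for large $i$, loops of diameter less than $b$ in $B_{2R}(p_i)$ or $B_{2R}(p)$ bound singular discs of diameter less than $a$.

Triangulate $B_R(p_i)$ and $B_R(p)$ with mesh tending to zero. Map the vertices by Gromov--Hausdorff approximations, the edges to geodesics, and the triangles to small discs. This gives continuous maps
\[ f_i:B_R(p_i)\to X,\qquad g_i:B_R(p)\to X_i \]
at distance $o(1)$ from the approximations. Since small balls have trivial $\pi_2$, the same construction applies to products of simplices with an interval. It gives homotopies from $g_if_i$ and $f_ig_i$ to the inclusions of the balls of radius $R-1$, with tracks of diameter $o(1)$.

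\medskip\noindent\textbf{Step 2:} The boundaries converge.

For a compact connected subset $B$ of a surface $\Sigma$, write $H(\Sigma|B):=H_2(\Sigma,\Sigma\setminus B;\mathbb Z_2)$. By Poincar\'e--Lefschetz duality, this group is $\mathbb Z_2$ if $B\cap\partial\Sigma=\emptyset$, and zero otherwise. Restriction maps between nested sets of the first kind are isomorphisms.

Let $x_i\to x$ and $r>0$. By Step 1 and excision, for large $i$ the maps $f_i$ and $g_i$ induce homomorphisms
\begin{equation}\label{eq:factor}
H(X_i|\bar B_{3r}(x_i))\longrightarrow H(X|\bar B_{2r}(x))\longrightarrow H(X_i|\bar B_r(x_i)),
\end{equation}
whose composition is the restriction map. If $x\in\partial X$, the middle group vanishes, so $\bar B_{3r}(x_i)$ meets $\partial X_i$. As $r$ is arbitrary, $x$ is a limit of boundary points.

If $x\notin\partial X$, choose $r$ with $\bar B_{3r}(x)\cap\partial X=\emptyset$ and exchange the roles of $X$ and $X_i$ in \eqref{eq:factor}. It follows that $\bar B_{2r}(x_i)$ misses $\partial X_i$ for large $i$. This proves (1).

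\medskip\noindent\textbf{Step 3:} If $X$ is compact, then $X_i$ is homeomorphic to $X$.

Take $R>\operatorname{diam}X+2$. For large $i$ the surface $X_i$ is compact and $f_i:X_i\to X$ is a homotopy equivalence. By (1), $X_i$ has boundary if and only if $X$ does. If both are closed, or both are simply connected, we conclude by the classification of surfaces. So assume $\partial X\ne\emptyset$ and $\pi_1(X)\ne1$.

Fix a ball $\bar B_{4r}(x)$ in the interior of $X$, and a collar of $\partial X$ disjoint from it. Let $c:X\to X$ push a neighborhood of $\partial X$ into $\partial X$, by a deformation that takes place inside the collar. By (1), for large $i$ the map $c\circ f_i$ sends $\partial X_i$ into $\partial X$, and it is still a homotopy equivalence.

The first map in \eqref{eq:factor} is injective, and its domain is generated by the image of the fundamental class of $(X_i,\partial X_i)$. Hence $c\circ f_i$ induces a non-zero map
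\[ H_2(X_i,\partial X_i;\mathbb Z_2)\to H_2(X,\partial X;\mathbb Z_2). \]
This excludes the second alternative in Theorem \ref{thm:nielsen}. So $c\circ f_i$ is homotopic to a covering map. That covering is surjective on fundamental groups, and is therefore a homeomorphism.
\end{proof}

\end{document}
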